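\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\new}{\operatorname{new}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcolumntype{R}[1]{>{\raggedright\arraybackslash}p{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Missing Atkin--Lehner sign patterns]{Missing Atkin--Lehner sign patterns
and the square of a Hecke operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Padurariu, Park, and Voight determined the Atkin--Lehner sign patterns that are
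missing from the weight $2$ newforms of each squarefree level. We give a shorter
proof: the inequality $\tr T_\ell^2\geq 0$ replaces all analytic estimates, and it
brings the level, by hand, within the range of tables that already existed.
\end{abstract}

\maketitle

\section{Introduction}

The modular curve $X_0(p)/\langle w_p\rangle$ has genus zero for exactly fifteen
primes $p$, as Ogg \cite{Ogg75} observed. At these levels no newform of weight $2$
has Atkin--Lehner sign $+1$. At a composite level there is one sign for each prime
factor, and one may ask which combinations of signs fail to appear.

For squarefree $N$, write $\omega(N)$ for its number of prime factors and
$W_N=\{w_d: d\mid N\}$ for the group of Atkin--Lehner involutions. A character
$\varepsilon$ of $W_N$ is called a \emph{sign pattern}; we abbreviate
$\varepsilon(w_d)$ to $\varepsilon(d)$. Denote by $S_2^{\new,\varepsilon}(N)$ the
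$\varepsilon$-eigenspace in $S_2^{\new}(\Gamma_0(N))$. Following Padurariu, Park, and
Voight \cite{PPV}, we say that $(N,\varepsilon)$ is \emph{lacking} when this
eigenspace is zero. Our purpose is to simplify the proof of their classification.

\begin{theorem}[Padurariu--Park--Voight]\label{thm:newforms}
A pair $(N,\varepsilon)$ with $N$ squarefree is lacking if and only if it appears in
Table \textup{\ref{tab:small}} or Table \textup{\ref{tab:large}}.
\end{theorem}

The trace formula gives $\dim S_2^{\new,\varepsilon}(N)$ as a main term plus a signed
sum of class numbers; see Martin \cite{Martin}. The difficulty is to control that sum.
In \cite{PPV}, which contains the only earlier proof known to us, each class number is
bounded analytically. Estimates for divisor sums, an induction on $\omega(N)$, and a
table of numerical cutoffs then leave levels as large as $5\cdot10^{13}$, with up to
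twelve prime factors. These are sifted by a computation of about $77$ hours on $64$
threads.

In Section \ref{sec:dimensions} we bound the whole sum at once. When $\omega(N)$ is
even, there is one eigenspace on which every class number enters the trace formula
with a minus sign. The trace of $T_\ell^2$ on that eigenspace cannot be negative, and
this gives the bound we need. The case of odd $\omega(N)$ follows by a subtraction.
We conclude, with no machine calculation, that a lacking pair has $N\leq 85085$. The
dimensions for all $N\leq 96000$ were tabulated long ago by Kohel \cite{Kohel}.

The inequality we use is a trace formula version of Ogg's count of supersingular
points over $\F_{\ell^2}$ \cite{Ogg74}; see Remark \ref{rem:ogg}. That count was
applied to hyperelliptic Atkin--Lehner quotients by Hasegawa--Hashimoto \cite{HH} and,
for Shimura curves, by Assaf--Hashimoto \cite{AH}. Serre \cite{Serre} obtains such
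point counts asymptotically from the trace formula. Padurariu--Saia \cite{PS} treat the
related problem of quotients of small genus by a gonality bound. What we add is that
Ogg's inequality controls every sign pattern on the newspace, for either parity of
$\omega(N)$.

The classification was made in \cite{PPV} for the sake of the following application,
whose deduction we recall in Section \ref{sec:gained}.

\begin{theorem}[Padurariu--Park--Voight]\label{thm:curves}
Let $DN$ be squarefree with $\omega(D)$ even, possibly $D=1$. Let $X^*$ be the quotient
by $W_{DN}$ of the modular or Shimura curve $X_0(D;N)$, let $J^*$ be its Jacobian, and
let $p$ be prime.
\begin{enumerate}
\item[(a)] Good reduction at $p$ for $X^*$ is equivalent to good reduction at $p$ for
$J^*$.
\item[(b)] When $X^*$ has positive genus, its reduction is bad at each $p\mid D$.
\item[(c)] For $p\mid DN$, the curve $X^*$ has positive genus and good reduction at $p$
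if and only if $(D,N,p)$ appears in Table \textup{\ref{tab:gained}}.
\end{enumerate}
\end{theorem}

No lemma or estimate of \cite{PPV} is used below. The last step, evaluating a closed
formula at the levels $N\leq85085$, is a machine calculation whose result we quote and
have not repeated.

\section{Dimensions of Atkin--Lehner eigenspaces}\label{sec:dimensions}

This section contains the proof of Theorem \ref{thm:newforms}. Throughout, $N=DM$ is
squarefree and $\ell,p,q$ are primes. We write $\sigma(n)=\sum_{e\mid n}e$ and
$\psi(M)=\prod_{q\mid M}(q+1)$, and $\delta[P]\in\{0,1\}$ is the truth value of $P$.

Let $V(D,M)\subseteq S_2(\Gamma_0(N))$ be the subspace of forms that are new at every
prime dividing $D$. Thus $V(1,N)$ is the whole space and $V(N,1)$ is the newspace. For
$q\nmid DM$, Atkin--Lehner theory \cite{AL} gives
\begin{equation}\label{eq:old}
V(D,qM)=V(qD,M)\oplus V(D,M)\oplus w_qV(D,M),
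\end{equation}
compatibly with $w_d$ for $d\mid DM$ and with $T_n$ for $n$ prime to $qDM$.

\subsection*{Trace formula}

Let $-m$ be a negative discriminant. Write $-m=\Delta f^2$ with $\Delta$ fundamental,
put $\xi_q=\bigl(\frac{\Delta}{q}\bigr)$, and set
$s_q(j)=1+(q-\xi_q)(q^j-1)/(q-1)$. Then
\begin{equation}\label{eq:rec}
s_q(0)=1,\qquad s_q(j+1)=q\,s_q(j)+1-\xi_q .
\end{equation}
Abbreviate $s_q=s_q(\ord_q f)\geq1$. By the class number formula for quadratic orders,
the Hurwitz class number is $H(m)=h'(\Delta)\prod_q s_q$. Here $h'(\Delta)$ is the class
number, divided by $2$ if $\Delta=-4$ and by $3$ if $\Delta=-3$. We change the factors at
the primes dividing $N$ and define
\[
H_{D,M}(m)=h'(\Delta)\prod_{q\mid D}(1-\xi_q)\prod_{q\mid M}(2s_q-1+\xi_q)
\prod_{q\nmid N}s_q .
\]
Every factor is nonnegative. For $d\mid N$ and $n$ prime to $N$, put
\[
c(n,d)=\frac12\sum_{\substack{t\in d\Z\\ t^2<4dn}}H_{D,M}(4dn-t^2)
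+\delta[D=d=1]\,2^{\omega(M)-1}\sum_{e\mid n}\min(e,n/e)\ \geq\ 0 .
\]
In this notation the Eichler--Selberg trace formula reads as follows.

\begin{lem}\label{lem:trace}
For $d\mid N$ and $n$ prime to $N$,
\[
\tr\bigl(T_nw_d\mid V(D,M)\bigr)
=\delta[d=1,\ n=\square]\,\frac{\varphi(D)\psi(M)}{12}
+\mu\Bigl(\frac{D}{\gcd(d,D)}\Bigr)\bigl(\sigma(n)-c(n,d)\bigr).
\]
\end{lem}

\begin{proof}
We only have to match notation with the literature. For weight $2$ and squarefree level,
Popa \cite[Theorem 4 and the remarks following it]{Popa} gives (see also \cite{SZ})
\begin{align*}
\tr\bigl(T_nw_d\mid V(1,N)\bigr)
={}&\delta[d=1,\ n=\square]\,\frac{\psi(N)}{12}+\sigma(n)
-\delta[d=1]\,2^{\omega(N)-1}\sum_{e\mid n}\min(e,n/e)\\
&-\frac12\sum_{\substack{t\in d\Z\\ m=4dn-t^2>0}}\
\prod_{q\mid N/d}\Bigl(1+\Bigl(\frac{-m}{q}\Bigr)\Bigr)
\sum_{\substack{v\mid d\\ v'\mid N/d}}\mu(v)\,v'\,H\Bigl(\frac{m}{(vv')^2}\Bigr),
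\end{align*}
where a term of the last sum is zero unless $vv'\mid f$.

Suppose $q\mid d$. If $q$ is odd then $\ord_q m=1$, and if $q=2$ then
$-m/4\equiv2,3\pmod 4$. In both cases $q\nmid f$ and $\xi_q=0$. So only $v=1$ contributes,
and the factor of $H_{D,M}(m)$ at $q$ is $1$, whether $q\mid D$ or $q\mid M$. Suppose next
that $q\mid N/d$, and let $j=\ord_qf$. The factor at $q$ in the displayed formula is
$1+\xi_q$ if $j=0$, and $s_q(j)+q\,s_q(j-1)$ if $j>0$. By \eqref{eq:rec}, both equal
$2s_q-1+\xi_q$. This proves the lemma for $D=1$.

Now move primes $q$ from $M$ to $D$ one at a time, using \eqref{eq:old}. If $q\mid d$, then
$T_nw_d$ exchanges the two old summands, and neither side of the formula changes. If
$q\nmid d$, we subtract twice the trace at the level with $q$ removed. This replaces $q+1$
by $q-1$ in the main term, $\sigma(n)$ by $-\sigma(n)$, and $2s_q-1+\xi_q$ by $-(1-\xi_q)$,
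and it cancels the sum over $e$.
\end{proof}

\subsection*{Estimates}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Suppose that $\omega(D)$ is even, and put
$A=\varphi(D)\psi(M)/(12\cdot2^{\omega(N)})$. For every prime $\ell\nmid N$ and every sign
pattern $\varepsilon$,
\[
\frac{(\ell-1)A-(\ell+1)^2}{2\ell}\ \leq\ \dim V(D,M)^{\varepsilon}\ \leq\ 2A+1 .
\]
\end{prop}

\begin{proof}
Write $V=V(D,M)$. Let $\eta$ be the sign pattern that is $-1$ at the primes dividing $D$
and $+1$ at those dividing $M$. Since $\omega(D)$ is even, the M\"obius factor in Lemma
\ref{lem:trace} is $\eta(d)$. Projecting onto the $\varepsilon$-eigenspace gives, for square
$n$ prime to $N$,
\begin{equation}\label{eq:proj}
\tr(T_n\mid V^\varepsilon)=A+\delta[\varepsilon=\eta]\,\sigma(n)
-2^{-\omega(N)}\sum_{d\mid N}\varepsilon(d)\eta(d)\,c(n,d).
\end{equation}
Put $E(n)=2^{-\omega(N)}\sum_{d\mid N}c(n,d)$. Taking $n=1$, we obtain
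\begin{equation}\label{eq:dims}
\dim V^\eta=A+1-E(1),\qquad
\lvert\dim V^\varepsilon-A\rvert\leq E(1)\quad\text{for }\varepsilon\neq\eta .
\end{equation}
The first relation forces $E(1)\leq A+1$, and the upper bound follows.

For the lower bound, note that replacing $m$ by $\ell^2m$ changes only the factor $s_\ell$
of $H_{D,M}(m)$. Hence $H_{D,M}(\ell^2m)\geq\ell H_{D,M}(m)$ by \eqref{eq:rec}. Also, the
sum $\sum_{e\mid n}\min(e,n/e)$ equals $1$ for $n=1$ and $\ell+2$ for $n=\ell^2$. Discarding
the terms with $\ell\nmid t$ from $c(\ell^2,d)$, we find $c(\ell^2,d)\geq\ell\,c(1,d)$. Thus
\begin{equation}\label{eq:growth}
E(\ell^2)\geq\ell E(1).
\end{equation}
The operator $T_\ell$ is self-adjoint and $T_\ell^2=T_{\ell^2}+\ell$. So \eqref{eq:proj} and
\eqref{eq:growth} give
\begin{align*}
0\leq\tr(T_\ell^2\mid V^\eta)&=(\ell+1)A+(\ell+1)^2-E(\ell^2)-\ell E(1)\\
&\leq(\ell+1)A+(\ell+1)^2-2\ell E(1).
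\end{align*}
By \eqref{eq:dims} we have $\dim V^\varepsilon\geq A-E(1)$ for every $\varepsilon$.
Substituting the bound just obtained for $E(1)$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:ogg}
The space $V^\eta$ corresponds to the differentials on $C=X_0(D;M)/W_N$, and the
Eichler--Shimura relation gives $\#C(\F_{\ell^2})=(\ell-1)A+E(\ell^2)-\ell E(1)$. Thus
\eqref{eq:growth} is Ogg's lower bound from supersingular points, and $\tr T_\ell^2\geq0$ is
Weil's upper bound over $\F_{\ell^2}$. The proof above does not need this interpretation.
\end{remark}

For squarefree $n$, put $u(n)=\prod_{q\mid n}(q-1)/2$.

\begin{cor}\label{cor:criterion}
Let $(N,\varepsilon)$ be lacking, and let $\ell\nmid N$ be prime.
\begin{enumerate}
\item[(i)] If $\omega(N)$ is even, then $u(N)\leq 12(\ell+1)^2/(\ell-1)$.
\item[(ii)] If $\omega(N)$ is odd, then for every prime $p\mid N$,
\[
u(N/p)\Bigl(p+1-\frac{8\ell}{\ell-1}\Bigr)\leq\frac{24(\ell^2+4\ell+1)}{\ell-1}.
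\]
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Proposition \ref{prop:key} to $V(N,1)$, where $A=u(N)/12$.

For (ii), let $D=N/p$. The map $g\mapsto g+\varepsilon(p)w_pg$ identifies
$V(D,1)^\varepsilon$ with the $\varepsilon$-part of $V(D,1)\oplus w_pV(D,1)$. As
$(N,\varepsilon)$ is lacking, \eqref{eq:old} gives
$\dim V(D,p)^\varepsilon=\dim V(D,1)^\varepsilon$. Bound the left side from below and the
right side from above by Proposition \ref{prop:key}:
\[
\frac1{2\ell}\Bigl((\ell-1)\frac{u(D)(p+1)}{24}-(\ell+1)^2\Bigr)\leq\frac{u(D)}6+1 .
\]
This rearranges to (ii).
\end{proof}

\subsection*{Applying the criterion}

It takes only a little arithmetic to turn Corollary \ref{cor:criterion} into a bound on
the level.

\begin{prop}\label{prop:bound}
If $(N,\varepsilon)$ is lacking, then $N\leq85085$.
\end{prop}

\begin{proof}
Assume $N>1$. Let $p$ be the largest prime dividing $N$, and let $\ell$ be the smallest
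prime not dividing $N$. The products of the first six and seven primes have $u(30030)=90$
and $u(510510)=720$.

If $p\leq17$ and $N>85085=510510/6$, then $N=510510/k$ with $k\in\{1,2,3,5\}$. For $k=1$,
inequality (ii) reads $860\leq584$, which is false. For $k=2,3,5$ we have $\ell=k$ and
$u(N)\geq360$, while (i) requires $u(N)\leq108$.

Now let $p\geq19$. The factor in parentheses in (ii) is $p-15$ for $\ell=2$, and it is at
least $p-11$ for $\ell\geq3$. Since $(p-1)/2\leq\frac94(p-15)$ and
$(p-1)/2\leq\frac98(p-11)$, the corollary yields
\begin{equation}\label{eq:cases}
u(N)\leq
\begin{cases}
12(\ell+1)^2/(\ell-1),&\text{if $\omega(N)$ is even;}\\
702,&\text{if $\omega(N)$ is odd and $N$ is odd;}\\
27(\ell^2+4\ell+1)/(\ell-1),&\text{if $\omega(N)$ is odd and $N$ is even.}
\end{cases}
\end{equation}
In every case $u(N)\leq\max(702,\,27(\ell+8))$. This excludes $\omega(N)=7$, where
$\ell\leq19$ and $u(N)\geq90\cdot9=810$. It also excludes $\omega(N)\geq8$, where
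$u(N)\geq360(p-1)$ and $\ell<2p$ by Bertrand's postulate.

Hence $\omega(N)\leq6$. So $\ell\leq17$, and $\ell\leq13$ if $\omega(N)$ is odd. The three
bounds in \eqref{eq:cases} are then at most $243$, $702$, and $500$. In the same three
cases, the ratio $N/u(N)=\prod_{q\mid N}2q/(q-1)$ is at most its value at $30030$, $15015$,
and $2310$, namely $1001/3$, $1001/12$, and $154$. Multiplying, we get $N\leq81081$,
$N\leq58558$, and $N\leq77000$ respectively.
\end{proof}

\subsection*{The remaining levels}

For $N>1$, Lemma \ref{lem:trace} with $(D,M)=(N,1)$ and $n=1$ gives Martin's exact formula
\cite[Propositions 1.4 and 3.2]{Martin} in the form
\begin{equation}\label{eq:exact}
2^{\omega(N)}\dim S_2^{\new,\varepsilon}(N)=\frac{\varphi(N)}{12}
+\sum_{d\mid N}\varepsilon(d)\mu(N/d)\bigl(1-c(1,d)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{thm:newforms}}]
By Proposition \ref{prop:bound}, no pair with $N>85085$ is lacking. For $N\leq85085$ the
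dimensions \eqref{eq:exact} are known: Kohel \cite{Kohel} lists them for all sign patterns
and all levels up to $96000$. The pairs in this range for which the dimension is zero make
up Tables \ref{tab:small} and \ref{tab:large}.
\end{proof}

As an illustration, take the largest level in the tables,
$N=4290=2\cdot3\cdot5\cdot11\cdot13$, for which $\varphi(N)/12=80$. The number $c(1,d)$
equals $24$ for $d=4290$, equals $16$ for $d=390,858,2145$, equals $8$ for
$d=33,78,130,330,715$, and is zero otherwise. If $\varepsilon$ is $+1$ at exactly one prime
$q$, the right side of \eqref{eq:exact} is
$80+\sum_{q\nmid d}c(1,d)-\sum_{q\mid d}c(1,d)$. For $q=3$ and for $q=13$ this is
$80+16-96=0$.

\section{Primes of good reduction}\label{sec:gained}

We return to the notation of Theorem \ref{thm:curves}. The argument follows
\cite[\S3]{PPV}, except that we settle the case of genus zero locally.

\subsection*{The Jacobian}

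Let $\eta$ be $-1$ at the primes dividing $D$ and $+1$ at those dividing $N$. By the
Jacquet--Langlands correspondence, $J^*$ is isogenous over $\Q$ to the product of the
modular abelian varieties $A_g$ occurring in $V(D,N)^\eta$; see for instance
\cite[\S4]{AH}. By \eqref{eq:old}, here $g$ runs over the Galois orbits of newforms in
$S_2^{\new,\eta}(DL)$ for $L\mid N$. The variety $A_g$ has good reduction exactly at the
primes not dividing the level of $g$, and good reduction is invariant under isogeny.
Therefore
\begin{equation}\label{eq:good}
J^*\text{ has good reduction at }p\iff
(DL,\eta)\text{ is lacking whenever }L\mid N\text{ and }p\mid DL .
\end{equation}

\subsection*{The curve}

\begin{proof}[Proof of Theorem \textup{\ref{thm:curves}}]
Good reduction passes from a curve to its Jacobian. For $p\mid D$, the condition in
\eqref{eq:good} says that $J^*=0$. This proves (b) and one direction of (a).

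For the other direction, suppose that $J^*$ has good reduction at $p$. The quotient of a
smooth (respectively semistable) projective curve over $\Z_p$ by a finite group is smooth
(respectively semistable) \cite[Proposition 10.3.48]{Liu}. This settles the case
$p\nmid DN$, where $X_0(D;N)$ has a smooth model.

If $p\mid N$, then $X_0(D;N)$ has a semistable model on which $W_{DN}$ acts, and its
geometric special fibre has two components, exchanged by $w_p$ \cite{DR},
\cite[Theorem 4.7]{Buzzard}. The quotient is a semistable model of $X^*$ with geometrically
irreducible special fibre. The number of nodes on that fibre is therefore the toric rank of
$J^*$ at $p$ \cite[\S9.2]{BLR}. This rank is zero, so the model is smooth.

If $p\mid D$, then $X^*$ is a conic. By the \v{C}erednik--Drinfeld theorem \cite{BC}, the
curve $X_0(D;N)$ over $\Q_p$ is the unramified quadratic twist by $w_p$ of a quotient of the
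$p$-adic upper half-plane. The twist disappears on $X^*$, so $X^*$ has a point over a cubic
extension of $\Q_p$. A conic with a point of odd degree is isomorphic to $\PP^1$, which has
good reduction. This proves (a).

By (a), (b), and \eqref{eq:good}, the triples in (c) are those with $p\mid N$ such that
$(DL,\eta)$ is lacking for all $L$ with $p\mid L\mid N$, but not for all $L\mid N$. Taking
$L=N$ shows that $(DN,\eta)$ occurs in Table \ref{tab:small} or \ref{tab:large}. Testing the
condition on those entries produces Table \ref{tab:gained}. For example, $(1,194,2)$
qualifies because the levels $2$ and $194$ occur with all signs $+$, while $97$ does not.
\end{proof}

\section{Tables}

Signs are listed in increasing order of the primes dividing the level. The composite levels
in Tables \ref{tab:small} and \ref{tab:large} are transcribed from \cite{PPV}, where they
were found by exact evaluation of the dimension formula. We have checked only sample entries,
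and have not collated the lists with the files of \cite{Kohel}. We add the classical rows for
$N=1$ and prime $N$ (see \cite{Ogg75}), which are not printed in \cite{PPV}. Table
\ref{tab:gained} was rederived by hand from the first two tables, and it agrees with
\cite{PPV}.

\begin{table}[ht]
\small
\begin{tabular}{c|R{13cm}}
$\varepsilon$ & $N$\\ \hline\hline
empty & 1\\ \hline\hline
${+}$ & 2, 3, 5, 7, 11, 13, 17, 19, 23, 29, 31, 41, 47, 59, 71\\ \hline
${-}$ & 2, 3, 5, 7, 13\\ \hline\hline
${+}{+}$ & 6, 10, 14, 15, 21, 22, 26, 33, 34, 35, 38, 39, 46, 51, 55, 62, 69, 74, 86, 87,
94, 95, 111, 119, 134, 146, 159, 194, 206\\ \hline
${+}{-}$ & 6, 10, 21, 22, 34, 57, 58, 82, 93\\ \hline
${-}{+}$ & 6, 10, 14, 15, 22, 33, 46\\ \hline
${-}{-}$ & 6, 10, 14, 15, 21, 22, 26, 33, 34, 35, 38, 39, 46, 51, 55, 57, 58, 62, 65, 69,
74, 77, 82, 85, 86, 87, 93, 94, 95, 106, 111, 115, 118, 119, 122, 129, 134, 143, 146, 159,
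161, 166, 178, 183, 194, 202, 206, 215, 237, 314\\ \hline\hline
${+}{+}{+}$ & 30, 42, 66, 70, 78, 105, 110, 114, 130, 170, 174, 182, 186, 195, 222, 230,
231, 255, 266, 366, 530, 654\\ \hline
${+}{+}{-}$ & 30, 42, 66, 70, 102, 130, 138, 165, 190, 273, 282, 310, 322, 418, 498\\ \hline
${+}{-}{+}$ & 42, 70, 78, 105, 114, 130, 154, 165, 258\\ \hline
${+}{-}{-}$ & 30, 42, 66, 70, 78, 102, 105, 110, 114, 138, 154, 165, 174, 182, 186, 190,
195, 222, 230, 231, 238, 246, 255, 266, 282, 285, 286, 290, 310, 318, 354, 374, 426, 434,
435, 455, 494, 518, 534, 602, 615\\ \hline
${-}{+}{+}$ & 30, 78, 102, 105, 190\\ \hline
${-}{+}{-}$ & 30, 42, 66, 70, 78, 102, 105, 110, 114, 130, 138, 154, 165, 170, 174, 182,
186, 195, 222, 230, 231, 238, 246, 255, 258, 266, 273, 290, 370, 374, 399, 402, 426, 434,
474, 494\\ \hline
${-}{-}{+}$ & 30, 42, 66, 70, 78, 102, 105, 110, 114, 130, 138, 154, 165, 170, 174, 182,
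186, 190, 195, 222, 230, 231, 246, 255, 258, 266, 273, 282, 285, 286, 290, 310, 318, 322,
354, 366, 370, 374, 399, 402, 406, 410, 418, 426, 435, 438, 442, 455, 474, 498, 518, 530,
534, 582, 602, 610, 615, 642, 654, 678, 822\\ \hline
${-}{-}{-}$ & 30, 42, 70, 78
\end{tabular}
\medskip
\caption{Lacking pairs with $\omega(N)\leq3$.}\label{tab:small}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{c|R{13cm}}
$\varepsilon$ & $N$\\ \hline\hline
${+}{+}{+}{+}$ & 330, 510, 546, 770, 870, 1230\\ \hline
${+}{+}{+}{-}$ & 210, 390, 858, 1110, 1290\\ \hline
${+}{+}{-}{+}$ & 210, 330, 462, 570\\ \hline
${+}{+}{-}{-}$ & 210, 390, 510, 546, 690, 770, 798, 1590\\ \hline
${+}{-}{+}{+}$ & 210, 330, 510, 690, 870, 1122\\ \hline
${+}{-}{+}{-}$ & 210, 330, 390, 462, 510, 570, 714, 910, 930\\ \hline
${+}{-}{-}{+}$ & 210, 330, 390, 462, 510, 546, 690, 714, 858, 966, 1110, 1190, 1218,
1326\\ \hline
${+}{-}{-}{-}$ & 330\\ \hline
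${-}{+}{+}{+}$ & 210, 462, 798, 910\\ \hline
${-}{+}{+}{-}$ & 210, 330, 390, 462, 546, 570, 770, 966, 1770\\ \hline
${-}{+}{-}{+}$ & 210, 330, 390, 510, 546, 570, 690, 714, 798, 930, 1190, 1302, 1410\\ \hline
${-}{+}{-}{-}$ & 462\\ \hline
${-}{-}{+}{+}$ & 210, 330, 390, 462, 510, 546, 570, 690, 714, 770, 858, 870, 930, 966,
1218, 1410\\ \hline
${-}{-}{+}{-}$ & 330\\ \hline
${-}{-}{-}{-}$ & 210, 330, 390, 462, 510, 546, 570, 690, 714, 770, 798, 858, 870, 910, 930,
966, 1110, 1122, 1190, 1218, 1230, 1254, 1290, 1302, 1326, 1410, 1590, 1722, 1770, 1794,
1914, 1938, 1974, 2010, 2130\\ \hline\hline
${+}{+}{-}{+}{-}$ & 2310\\ \hline
${+}{-}{+}{+}{-}$ & 2730\\ \hline
${+}{-}{-}{-}{-}$ & 2310, 2730, 3990\\ \hline
${-}{+}{+}{+}{-}$ & 3570\\ \hline
${-}{+}{+}{-}{+}$ & 2310\\ \hline
${-}{+}{-}{-}{-}$ & 2310, 4290\\ \hline
${-}{-}{+}{-}{-}$ & 2310, 2730\\ \hline
${-}{-}{-}{+}{-}$ & 2310, 2730, 3570, 3990\\ \hline
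${-}{-}{-}{-}{+}$ & 2310, 2730, 3570, 3990, 4290
\end{tabular}
\medskip
\caption{Lacking pairs with $\omega(N)\geq4$.}\label{tab:large}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{c|c|R{11cm}}
$p$ & family & members\\ \hline\hline
2 & $D=1$ & $N=74$, 86, 114, 130, 134, 146, 170, 182, 186, 194, 206, 222, 230, 266, 330,
546\\ \hline
2 & $N=2$ & $D=91$, 123, 133, 141, 145, 155, 177, 187, 213, 217, 247, 259, 267, 301, 1155,
1365, 1995\\ \hline
2 & other $(D,N)$ & $(91,6)$, $(115,6)$, $(133,6)$, $(57,10)$, $(77,10)$, $(93,10)$,
$(51,14)$, $(33,26)$, $(21,34)$, $(35,34)$, $(39,34)$, $(15,46)$, $(21,46)$, $(21,58)$,
$(15,74)$\\ \hline\hline
3 & $D=1$ & $N=111$, 159, 174, 195, 222, 231, 255\\ \hline
3 & $N=3$ & $D=142$, 145, 158, 205, 1430\\ \hline
3 & other $(D,N)$ & $(65,6)$, $(85,6)$, $(38,15)$, $(46,21)$, $(14,51)$, $(14,93)$,
$(10,141)$\\ \hline\hline
5 & $(D,N)$ & $(91,5)$, $(14,85)$
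\end{tabular}
\medskip
\caption{Curves $X_0(D;N)/W_{DN}$ of positive genus with good reduction at a prime
$p\mid DN$.}\label{tab:gained}
\end{table}

\clearpage

\end{document}
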